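\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Extensions with preservation of derivatives:\\
a short proof of the Koc--Kol\'a\v{r} theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koc and Kol\'a\v{r} proved that a vector-valued function on a closed subset of a
normed linear space, given together with a Baire one candidate for its
derivative, has an extension that preserves continuity, H\"older continuity and
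the prescribed derivative point by point. For finite dimensional domains, strict
differentiability and Lipschitz continuity are also preserved. We give a short
self-contained proof of the whole theorem. The extension theorem for Baire one
functions on which the original proof depends is replaced by one minimization.
\end{abstract}

The extension below is an average of affine maps, as in Whitney's theorem. The
main simplification is that their slopes can be chosen among the values of the
prescribed derivative at nearby points. The slopes then inherit its continuity
and boundedness with no further work.

\section{Introduction}

V.~Jarn\'ik \cite{J} extended differentiable real functions from perfect subsets
of the line; an elementary proof for closed subsets of the line is given in
\cite{CC}. For closed subsets of $\R^n$, the $C^1$ extension problem was solved by
H.~Whitney \cite{W}. V.~Aversa, M.~Laczkovich and D.~Preiss \cite{ALP} showed that
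a relative derivative is realized by a differentiable extension exactly when it
is \emph{Baire one}, that is, a point-wise limit of a sequence of continuous
functions. M.~Koc and L.~Zaj\'i\v{c}ek \cite{KZ} combined these two results.

M.~Koc and J.~Kol\'a\v{r} then obtained the following theorem, which is the
subject of this note. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{KK}}]\label{thm:main}
Let $F$ be a closed subset of a normed linear space $X$, let $Y$ be a normed
linear space and let $p\in\N\cup\{\infty\}$. For every $f\colon F\to Y$ and every
Baire one $L\colon F\to\mathcal L(X,Y)$ there is $\bar f\colon X\to Y$ with the
following properties, where $a$ is any point of $F$ and all hypotheses on $f$ and
$L$ are understood relative to $F$.
\begin{enumerate}
\item[\textup{(i)}] $\bar f$ extends $f$.
\item[\textup{(ii)}] If $f$ is continuous at $a$, so is $\bar f$.
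\item[\textup{(iii)}] If $0<\alpha\le1$ and $f$ is $\alpha$-H\"older at $a$, so is
$\bar f$. This includes being Lipschitz at $a$.
\item[\textup{(iv)}] If $L(a)$ is a Fr\'echet derivative of $f$ at $a$, then
$\bar f'(a)=L(a)$.
\item[\textup{(v)}] $\bar f$ is continuous on $X\setminus F$.
\item[\textup{(vi)}] $\bar f$ is $C^p$ on $X\setminus F$, provided that $X$ admits
$C^p$-smooth partitions of unity.
\end{enumerate}
When $\dim X<\infty$, the same function has two more properties.
\begin{enumerate}
\item[\textup{(vii)}] If $L$ is continuous at $a$ and $L(a)$ is a strict
derivative of $f$ at $a$, then $L(a)$ is the strict derivative of $\bar f$ at $a$,
and $\bar f'$ is continuous at $a$ relative to $(X\setminus F)\cup\{a\}$.
\item[\textup{(viii)}] If $L$ is bounded and $f$ is Lipschitz on $F\cap B(a,R)$,
then $\bar f$ is Lipschitz on $B(a,r)$ whenever $0<r<R$. If $L$ is bounded and $f$
is Lipschitz on $F$, then $\bar f$ is Lipschitz on $X$.
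\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one. Its hardest part
occupies the separate paper \cite{KKB}, which constructs a continuous function $A$
on $X\setminus F$ such that
\begin{equation}\label{eq:NT}
 \frac{\dist(x,F)}{\|x-a\|}\,\|A(x)-L(a)\|\to0
 \qquad\text{as }x\to a,\ x\notin F,
\end{equation}
for all $a\in\partial F$, and such that $A$ also respects the points of continuity
and the local boundedness of $L$. These last two requirements are met by
modifying a sequence that converges to $L$, using lower semicontinuous
multivalued maps, Michael's approximate selection lemma, a variable truncation
and locally Lipschitz approximation. We use the next lemma instead. Its proof
needs only the definition of a Baire one function.

\begin{lemma}\label{lem:select}
Let $X$, $Z$ be normed linear spaces, $F\subset X$ a nonempty closed set and
$L\colon F\to Z$ a Baire one function. There is a map $\pi\colon X\setminus F\to F$
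such that, for every $a\in\partial F$,
\[
 \pi(x)\to a
 \quad\text{and}\quad
 \frac{\dist(x,F)}{\|x-a\|}\,\|L(\pi(x))-L(a)\|\to0
 \qquad\text{as }x\to a,\ x\notin F.
\]
\end{lemma}

The function $A=L\circ\pi$ may be discontinuous. This does no harm, because only
one of its values is used for each member of a partition of unity.

Two other steps are shortened. Dilations of a single partition of unity replace
both constructions in \cite[Lemmas 2.5 and 4.2, Appendix A]{KK}, and no Whitney
covering lemma is quoted. In finite dimension, one inequality,
\eqref{eq:compare}, controls both the derivative off $F$ and the increments along
segments that meet $F$. It replaces the approximation argument in
\cite[Claim 4.3]{KK}.

\begin{remark}
Several ingredients are borrowed. The extension formula is Whitney's, with
modified slopes as in \cite{KK}, and the estimates made with it are of the usual
Whitney type. Condition \eqref{eq:NT} comes from \cite[Theorem 6]{ALP}, as does
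the idea, refined in \cite{KKB}, of using a bounded approximant of $L$ whose index
depends on $x$. The dyadic layers in Lemma~\ref{lem:partition} imitate the
selection of Whitney cubes in \cite[Chapter VI]{Stein}. The choice of $\pi$ was
suggested by the descriptions of Baire one functions through first return
recovery \cite{DEO} and through gauges \cite{LTZ}, although neither result is
used.
\end{remark}

Section~\ref{sec:prelim} proves Lemma~\ref{lem:select} and constructs the
partition of unity. Section~\ref{sec:general} defines $\bar f$ and proves
(i)--(vi), and Section~\ref{sec:finite} proves (vii) and (viii). Beyond elementary
calculus, we use only the fact that every open cover of a metric space has a
subordinate locally finite continuous partition of unity, which follows from
Stone's paracompactness theorem \cite{Stone}.

\section{Notions and preliminary lemmas}\label{sec:prelim}

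All spaces are real and need not be complete. The space $\mathcal L(X,Y)$ of
bounded linear operators carries the operator norm. Balls $B(a,r)$ are open, and
$B(a,\infty)=X$. Theorem~\ref{thm:main} is trivial for $F=\emptyset$ and for $F=X$,
so we exclude these cases and write
\[
 U=X\setminus F,\qquad d(x)=\dist(x,F).
\]

\begin{definition}
Let $f\colon F\to Y$, $a\in F$ and $T\in\mathcal L(X,Y)$. Relative to $F$, the
function $f$ is \emph{$\alpha$-H\"older at $a$} if
$\|f(y)-f(a)\|=O(\|y-a\|^\alpha)$, and $T$ is a \emph{Fr\'echet derivative} of $f$
at $a$ if $\|f(y)-f(a)-T(y-a)\|=o(\|y-a\|)$, in both cases as $y\to a$ in $F$. We
call $T$ a \emph{strict derivative} of $f$ at $a$ if for each $\eps>0$ there is
$\rho>0$ such that $f-T$ is $\eps$-Lipschitz on $F\cap B(a,\rho)$. All three
conditions hold automatically when $a$ is isolated in $F$.
\end{definition}

\begin{definition}
A \emph{partition of unity} on an open set $G\subset X$ is a family of continuous
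real functions on $G$ with sum $1$ that is \emph{locally finite}: each point of $G$
has a neighborhood on which all but finitely many members vanish. The space $X$
\emph{admits $C^p$-smooth partitions of unity} if for each open cover of $X$ there
is a partition of unity on $X$ consisting of $C^p$ functions, each supported in a
member of the cover.
\end{definition}

Replacing the members $\theta_\gamma$ by
$\theta_\gamma^2/\sum_\beta\theta_\beta^2$, we always take partitions of unity to
be non-negative. Note that the derivative of a non-negative differentiable
function vanishes wherever the function does.

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Take continuous functions $L_k\colon F\to Z$ converging point-wise to $L$. After
dividing $L_k(y)$ by $1+\|L_k(y)\|/k$, we may assume that each $L_k$ is bounded.
For $x\in U$, define the cost of a pair $(k,b)\in\N\times F$ by
\[
 c_x(k,b)=\frac1k+\|x-b\|+\sup_{y\in F}\frac{d(x)}{\|x-y\|}\,\|L_k(y)-L(b)\|.
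\]
The weights $d(x)/\|x-y\|$ are at most $1$, so the cost is finite. Its infimum
$m(x)$ over all pairs is at least $d(x)>0$. Hence we can choose a pair
$(k(x),\pi(x))$ of cost at most $2m(x)$.

Fix $a\in\partial F$ and let $x\to a$ in $U$. For each $\delta>0$, the weights tend
to $0$ uniformly in $y\in F\setminus B(a,\delta)$. Since $L_k$ is bounded, we get
for each fixed $k$
\[
 \limsup_{x\to a}m(x)\le\limsup_{x\to a}c_x(k,a)
 \le\frac1k+\sup_{y\in F\cap B(a,\delta)}\|L_k(y)-L(a)\|.
\]
Letting first $\delta\to0$ and then $k\to\infty$ gives $m(x)\to0$. The first two
terms of the cost now show that $k(x)\to\infty$ and $\pi(x)\to a$. The third
term, with $y=a$, gives
\[
 \frac{d(x)}{\|x-a\|}\,\|L(\pi(x))-L(a)\|
 \le 2m(x)+\|L_{k(x)}(a)-L(a)\|\to0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:partition}
There are a non-negative partition of unity $\{\phi_j\}_{j\in J}$ on $U$ and points
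$x_j\in U$ such that
\begin{enumerate}
\item[\textup{(a)}] $\|x-x_j\|\le d(x_j)/2$ whenever $\phi_j(x)>0$;
\item[\textup{(b)}] if $X$ admits $C^p$-smooth partitions of unity, each $\phi_j$
is $C^p$;
\item[\textup{(c)}] if $\dim X<\infty$, each $\phi_j$ is $C^\infty$ and
$\sum_j\|\phi_j'(x)\|\le C/d(x)$ on $U$, where $C$ depends only on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a partition of unity $\{\theta_\gamma\}$ on $X$ whose supports have
diameter at most $1$, of class $C^p$ in case (b). If $\dim X=n<\infty$, make the
specific choice
\[
 \theta_\gamma(t_1e_1+\dots+t_ne_n)=\prod_{i=1}^n\eta(t_i-\gamma_i),
 \qquad\gamma\in\Z^n.
\]
Here $e_1,\dots,e_n$ is a basis of vectors of norm $1/(2n)$, and $\eta\ge0$ is a
$C^\infty$ function supported in $[-1,1]$ whose integer translates sum to $1$. In
this case $\sum_\gamma\|\theta_\gamma'\|$ is continuous and periodic in each $t_i$,
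hence bounded by a constant $M$.

Let $s$ range over the integer powers of $2$. For $j=(\gamma,s)$ put
$\psi_j(x)=\theta_\gamma(x/s)$. Let $J$ consist of those $j$ for which $\psi_j$ is
positive at some point $x_j$ with $2s\le d(x_j)\le4s$, and fix one such point for
each $j\in J$. If $j=(\gamma,s)\in J$ and $\psi_j(x)>0$, then
\begin{equation}\label{eq:scale}
 \|x-x_j\|\le s\le d(x_j)/2,\qquad\text{and so}\qquad s\le d(x)\le5s.
\end{equation}
Thus only finitely many scales $s$ occur near a given point of $U$, and
$\{\psi_j\}_{j\in J}$ is locally finite on $U$. For $x\in U$, choose $s$ with
$2s\le d(x)\le4s$. Then $(\gamma,s)\in J$ whenever $\theta_\gamma(x/s)>0$, so
$\sigma(x):=\sum_{j\in J}\psi_j(x)\ge1$.

The functions $\phi_j=\psi_j/\sigma$ form a partition of unity on $U$ that
satisfies (a) and has the required smoothness. In finite dimension,
$\phi_j'=(\psi_j'-\phi_j\sigma')/\sigma$ and \eqref{eq:scale} give
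\[
 \sum_{j\in J}\|\phi_j'(x)\|\le2\sum_{j\in J}\|\psi_j'(x)\|
 \le2\sum_{s\ge d(x)/5}\frac Ms\le\frac{20M}{d(x)}. \qedhere
\]
\end{proof}

\section{Extensions in domains of arbitrary dimension}\label{sec:general}

Let $f$ and $L$ be as in Theorem~\ref{thm:main}. Take $\pi$ from
Lemma~\ref{lem:select}, with $Z=\mathcal L(X,Y)$, and take $\phi_j$, $x_j$ from
Lemma~\ref{lem:partition}. Choose $y_j\in F$ with $\|x_j-y_j\|\le\frac32d(x_j)$ and
put $A_j=L(\pi(x_j))$. Define $\bar f=f$ on $F$ and
\begin{equation}\label{eq:ext}
 \bar f(x)=\sum_{j\in J}\phi_j(x)\bigl[f(y_j)+A_j(x-y_j)\bigr],\qquad x\in U.
\end{equation}

\begin{theorem}\label{thm:general}
The function $\bar f$ has properties \textup{(i)--(vi)} of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Property (i) holds by definition. Properties (v) and (vi) hold because the sum is
locally finite and the brackets are continuous affine functions of $x$.

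For $x\in U$, let $J_x=\{j\in J:\phi_j(x)>0\}$. If $j\in J_x$, then
Lemma~\ref{lem:partition}(a) gives $d(x_j)\le2d(x)$ and $\|x-x_j\|\le d(x)$. Hence,
for every $u\in F$,
\begin{equation}\label{eq:geom}
 \|x-y_j\|\le2d(x_j)\le4\|x-u\|,\qquad
 \|x_j-u\|\le2\|x-u\|,\qquad
 \|y_j-u\|\le5\|x-u\|.
\end{equation}
Fix $a\in F$ and put
\begin{equation}\label{eq:g}
 g(x)=\bar f(x)-f(a)-L(a)(x-a),\qquad x\in X.
\end{equation}
Since $\sum_j\phi_j=1$, on $U$ we have
\begin{equation}\label{eq:Q}
 g=\sum_{j\in J}\phi_jQ_j,\qquad\text{where}\quad
 Q_j(x)=g(y_j)+(A_j-L(a))(x-y_j).
\end{equation}

Properties (ii)--(iv) are trivial at interior points of $F$, so let
$a\in\partial F$, and let $\eps>0$. If $x\in U$ is close enough to $a$, then
\eqref{eq:geom} with $u=a$ and Lemma~\ref{lem:select} give, for all $j\in J_x$,
\[
 \|(A_j-L(a))(x-y_j)\|\le2d(x_j)\,\|L(\pi(x_j))-L(a)\|
 \le2\eps\|x_j-a\|\le4\eps\|x-a\|.
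\]
Let $\omega(t)=\sup\{\|g(y)\|:y\in F,\ \|y-a\|\le t\}\in[0,\infty]$. By
\eqref{eq:geom} and \eqref{eq:Q},
\begin{equation}\label{eq:modulus}
 \|g(x)\|\le\omega(5\|x-a\|)+o(\|x-a\|)\qquad\text{as }x\to a\text{ in }X,
\end{equation}
the case $x\in F$ being obvious. The hypotheses of (ii), (iii) and (iv) say that,
as $t\to0$, the quantity $\omega(t)$ is $o(1)$, $O(t^\alpha)$ and $o(t)$,
respectively. By \eqref{eq:modulus}, $\|g(x)\|$ is then $o(1)$, $O(\|x-a\|^\alpha)$
and $o(\|x-a\|)$, respectively. In view of \eqref{eq:g}, these are the three
conclusions.
\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{KK}, property (vi) is also stated for other local regularity
classes: continuous $p$-times G\^ateaux differentiable, $p$-times Fr\'echet
differentiable, and point-wise or locally H\"older functions, as well as
intersections of these classes. For these versions, take the $\theta_\gamma$ in
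the given class. Near a point of $U$ we have
$\bar f=h(\sum\psi_j)\sum\psi_jP_j$, where the sums are finite, the $P_j$ are
continuous affine maps, and $h\in C^\infty(\R)$ satisfies $h(t)=1/t$ for $t\ge1$.
This expression defines a function of the same class on all of $X$.
\end{remark}

\section{Extensions in finite dimensional domains}\label{sec:finite}

We keep the function $\bar f$ and the notation of Section~\ref{sec:general}.

\begin{theorem}\label{thm:finite}
If $\dim X<\infty$, then $\bar f$ is $C^\infty$ on $U$ and has properties
\textup{(vii)} and \textup{(viii)} of Theorem~\ref{thm:main}.
\end{theorem}

Both properties follow from one estimate, which we apply first and prove
afterwards. Put $C_1=9+9C$, with $C$ from Lemma~\ref{lem:partition}(c).

\begin{claim}\label{claim}
Let $\dim X<\infty$ and $a\in F$, and define $g$ by \eqref{eq:g}. Let $K\ge0$ and
$\rho\in(0,\infty]$. Suppose that, on $F\cap B(a,\rho)$, the function $g$ is
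$K$-Lipschitz and $\|L(\cdot)-L(a)\|\le K$. Then there is $\delta>0$, with
$\delta=\infty$ if $\rho=\infty$, such that $\|g'\|\le C_1K$ on $U\cap B(a,\delta)$
and $g$ is $C_1K$-Lipschitz on $B(a,\delta)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Smoothness on $U$ follows from \eqref{eq:ext} and Lemma~\ref{lem:partition}(c).

Under the hypotheses of (vii), the claim applies with every $K>0$ and a
sufficiently small $\rho$. Its second conclusion shows that $L(a)$ is the strict
derivative of $\bar f$ at $a$. Its first conclusion shows that
$\bar f'=L(a)+g'$ is continuous at $a$ relative to $U\cup\{a\}$.

The global part of (viii) is the claim with $\rho=\infty$ and $K$ large. For the
local part, apply the claim at each point of $F\cap B(a,R)$, and use smoothness at
the points of $U$. This shows that $\bar f$ is locally Lipschitz on $B(a,R)$. It is
therefore Lipschitz on the compact set $\overline{B(a,r)}$ for each $r<R$.
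\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
Choose $0<\delta\le\rho/5$ such that $\pi$ maps $U\cap B(a,2\delta)$ into
$B(a,\rho)$. This is possible by Lemma~\ref{lem:select} if $a\in\partial F$, and
trivially otherwise; if $\rho=\infty$, take $\delta=\infty$.

Let $x\in U\cap B(a,\delta)$ and $j\in J_x$. By \eqref{eq:geom}, both $y_j$ and
$\pi(x_j)$ lie in $F\cap B(a,\rho)$. So $\|A_j-L(a)\|\le K$ and, for every
$u\in F\cap B(a,\rho)$,
\begin{equation}\label{eq:compare}
 \|Q_j(x)-g(u)\|\le K\|y_j-u\|+K\|x-y_j\|\le9K\|x-u\|.
\end{equation}

First let $u$ be a point of $F$ nearest to $x$. It is allowed in
\eqref{eq:compare}, because $\|u-a\|\le2\|x-a\|<\rho$. Keeping $u$ fixed,
differentiate $g-g(u)=\sum_j\phi_j\,(Q_j-g(u))$ at $x$. Only the indices in $J_x$
contribute, so Lemma~\ref{lem:partition}(c) gives
\[
 \|g'(x)\|\le\sum_{j\in J_x}\phi_j(x)\|A_j-L(a)\|
 +\sum_{j\in J_x}\|\phi_j'(x)\|\,\|Q_j(x)-g(u)\|
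 \le K+\frac{C}{d(x)}\,9Kd(x)\le C_1K.
\]

Next, averaging \eqref{eq:compare} with the weights $\phi_j(x)$ gives
\[
 \|g(x)-g(u)\|\le9K\|x-u\|
 \qquad\text{for all }x\in B(a,\delta),\ u\in F\cap B(a,\rho),
\]
where the case $x\in F$ holds by assumption. Let $x,z\in B(a,\delta)$. If the
segment $[x,z]$ contains a point $u\in F$, then
\[
 \|g(x)-g(z)\|\le9K\bigl(\|x-u\|+\|u-z\|\bigr)=9K\|x-z\|.
\]
Otherwise the segment lies in $U\cap B(a,\delta)$, and the mean value inequality
gives $\|g(x)-g(z)\|\le C_1K\|x-z\|$.
\end{proof}

Theorems~\ref{thm:general} and~\ref{thm:finite} together prove
Theorem~\ref{thm:main}.

\end{document}
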